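\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\X}{\mathbf X}
\newcommand{\B}{\mathcal B}
\newcommand{\GG}{\mathcal G}
\newcommand{\N}{\mathbb N}
\newcommand{\dn}{{\downarrow}}

\title{Group representation and embedding\\ for odd cyclic residuated chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jenei extended Hahn's embedding theorem to odd involutive commutative residuated
chains with finitely many idempotents, by representing them in terms of ordered
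abelian groups. We remove both finiteness and commutativity from the
representation. Odd cyclic involutive residuated chains are shown to be exactly
the subalgebras of the Dedekind completions of densely ordered groups. They are
also classified up to isomorphism, by inverse monoids with a positive cone and
two distinguished subsets. An embedding theorem for even chains follows, as does
a Hahn-type theorem for commutative odd chains with arbitrarily many idempotents.
\end{abstract}

\section{Introduction}

By Hahn's theorem, every totally ordered abelian group is a group of real-valued
functions on a chain, added pointwise and compared lexicographically \cite{Hahn}.
Conrad, Harvey and Holland extended the theorem to lattice orders \cite{CHH}.
Jenei kept the total order and gave up inverses. By \cite[Theorem 11.1]{J1}, every
odd involutive commutative residuated chain with finitely many idempotents is
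built from finitely many ordered abelian groups by partial sublex products, and a
Hahn-type embedding follows. The present paper needs neither finiteness nor
commutativity. Its main result, Theorem~\ref{main}, classifies all odd cyclic
involutive residuated chains up to isomorphism, and shows that they are
\emph{exactly the subalgebras of the Dedekind completions of densely ordered
groups}.

In the commutative case the finiteness assumption has already been removed, in
two ways. Jenei represented all odd or even involutive commutative residuated
chains by direct systems of ordered abelian groups, called bunches of layer groups
\cite{J2}. Earlier, Fornasiero and Mamino had studied the same algebras under the
name of double ordered monoids, and had embedded each of them in an algebra built
from the cuts of an ordered abelian group \cite{FM}. The commutative instances of
the two parts of Theorem~\ref{main} are thus essentially known. The closest
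noncommutative work is that of Wang \cite[Appendix B]{W}, who regards an element of
an odd cyclic chain as an arrow between its two local units, and uses this to
embed countable odd chains in dense ones. We adopt that point of view. To our
knowledge, both the classification and the embedding in a completed group are new
for noncommutative chains.

Without commutativity the positive idempotents need not be central. They are moved
by partial conjugations, so the chain is no longer a direct system of groups. To
embed it in a completed group, all these partial conjugations have to be realized
by elements of one group carrying a two-sided invariant order. This is an ordered
relative of the covering problem for inverse semigroups \cite{MR}. We extend the
partial maps arbitrarily, and record the choices as letters of a free product of
groups of germs. The resulting group is ordered by the last nontrivial germ, in the
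way familiar from groups of piecewise linear maps \cite{Ch}.

\begin{definition}
A \emph{cyclic involutive residuated chain} is a structure
$\X=(X,\le,\cdot,{}',t)$ in which $(X,\le)$ is a chain, $(X,\cdot,t)$ is a monoid,
${}'$ is an order-reversing involution, and, with $f=t'$,
\begin{equation}\label{dual}
xy\le f\iff y\le x'.
\end{equation}
We call $\X$ an \emph{odd chain} if $f=t$, and an \emph{even chain} if $t$ covers
$f$. The commutative odd chains are the odd involutive FL$_e$-chains of \cite{J1}.
\end{definition}

From \eqref{dual} we get $xy\le f\iff x\le y'\iff yx\le f$, and then
\begin{equation}\label{res}
xy\le z\iff x\le (yz')'\iff y\le (z'x)'.
\end{equation}
So multiplication is residuated in the sense of \cite{GJKO}. In particular it is
isotone and preserves existing suprema in each argument. Embeddings preserve
$\le$, $\cdot$, ${}'$ and $t$, hence also the residuals. The axioms are invariant
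under reversal of products, which is what ``by symmetry'' will refer to. An
\emph{$o$-group} is a group with a total order invariant on both sides. It is
\emph{dense} if it is nontrivial and has no least element above $1$. We write
$\dn B$ for the initial segment generated by $B$, and $g<B$ if $g$ is below every
element of $B$.

\section{Odd chains vs.\ totally ordered groups}

Every $o$-group is an odd chain with $x'=x^{-1}$. Completion gives further examples.

\begin{definition}
A \emph{cut} of a dense $o$-group $G$ is a nonempty proper initial segment with no
greatest element. The \emph{Dedekind completion} $G^\#$ is the set of cuts, ordered
by inclusion and multiplied setwise, with $t=\{g:g<1\}$. The cut $A'$ is
$(G\setminus A)^{-1}$ with its greatest element, if any, removed.
\end{definition}

\begin{proposition}\label{compl}
\begin{enumerate}
\item $G^\#$ is an odd chain.
\item An idempotent cut $A$ containing $1$ equals $\dn C$, where $C=A\cap A^{-1}$ is
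a convex subgroup.
\item If every countable subalgebra of an odd chain $\X$ embeds in the completion of
a dense (abelian) $o$-group, then so does $\X$.
\end{enumerate}
\end{proposition}
\begin{proof}
We have $AB\subseteq t$ iff $B\subseteq(G\setminus A)^{-1}$ iff $B\subseteq A'$. The
rest of (1), and (2), are immediate.

(3) Let $\mathcal K$ be the class of (commutative) odd chains without endpoints in
which an invertible element lies strictly between any two distinct elements. It is
an elementary class containing the completions in question. By compactness, $\X$
embeds in some $\mathbf Y\in\mathcal K$. The invertible elements of $\mathbf Y$ form
a dense $o$-group $G$, and $g'=g^{-1}$ for them by \eqref{dual}. The map
$y\mapsto\{g\in G:g<y\}$ is an order embedding of $Y$ in $G^\#$ preserving $t$ and
${}'$. It preserves products because $y=\sup\{g\in G:g<y\}$ and multiplication
preserves suprema.
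\end{proof}

In an odd chain let $E$ be the set of idempotents $\ge t$. For $u\le v$ in $E$ we
have $uv=vu=v$. The local unit function of \cite{J1} now splits in two:
\[
\rho(x)=(x'x)',\qquad \lambda(x)=(xx')'.
\]
The next lemma is the two-sided form of results in \cite[Sections 2 and 5]{J1}; see
also \cite[Appendix B]{W}.

\begin{lemma}\label{local}
In an odd chain the following statements and their mirror images hold, where
$u,v\in E$.
\begin{enumerate}
\item $xz\le x$ iff $z\le\rho(x)$. Also $\rho(x)\in E$, $x\rho(x)=x$,
$\rho(x')=\lambda(x)$ and $\rho(u)=u$.
\item Let $zu=z$. If $z>t$ then $z\ge u$, and if $z\le t$ then $z\le u'$.
\item If $u<v$ then $u'v=v$.
\item If $\rho(x)\le\lambda(y)$ then $\rho(xy)=\rho(y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) The equivalence is an instance of \eqref{res}. It gives $t\le\rho(x)$ and
$x\rho(x)=x$. Then $x\rho(x)^2=x$, so $\rho(x)$ is idempotent. The formula for
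$\rho(x')$ holds by definition, and $u\le\rho(u)\le u\rho(u)=u$.

(2) If $z>t$ then $z=zu\ge u$. If $zu\le t$ then $z\le u'$.

(3) By \eqref{dual}, $u'v>t$, so $u'v\ge v$ by (2). Also $u'\le t$.

(4) First note that $x<x_1$ and $y<y_1$ imply $xy<x_1y_1$. Indeed,
$x_1y_1y'x'\ge x_1x'>t$, whereas $xyy'x'\le xx'\le t$. Now put $u=\rho(y)$ and
$w=\rho(xy)$. Clearly $w\ge u$. Suppose $w>u$, and let $z=ywy'$. By (3) and (1),
$zy=ywu'=yw>y$. Hence $z>\lambda(y)\ge\rho(x)$, and so $xz>x$. Therefore
$xy<(xz)(yw)=xyww=xy$, a contradiction.
\end{proof}

\section{Constructing odd chains -- Inverse bunches}

We use only elementary facts on inverse monoids \cite{L}. Let $S$ be an inverse
monoid with unit $t$. Order its set $E$ of idempotents by $u\le v\iff uv=v$, the
reverse of the natural order, and assume that $E$ is a chain. Put
\[
\rho(s)=s^{-1}s,\qquad\lambda(s)=ss^{-1},\qquad S_u=\{s:\rho(s)=\lambda(s)=u\}.
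\]
Each $S_u$ is a group. If $\rho(s)\le\lambda(r)$ then $\rho(sr)=\rho(r)$, and
symmetrically. The map $u\mapsto sus^{-1}=\lambda(su)$ is an order isomorphism from
$\{u:u\ge\rho(s)\}$ onto $\{u:u\ge\lambda(s)\}$.

A \emph{cone} of $S$ is a submonoid $S^+$ such that
\[
S^+\cup(S^+)^{-1}=S,\qquad S^+\cap(S^+)^{-1}=E,\qquad
rS^+r^{-1}\subseteq S^+\quad(r\in S).
\]
It makes every $S_u$ an $o$-group. Orders on inverse semigroups were studied in
similar terms by Sait\^o \cite{Sa}.

\begin{definition}
An \emph{inverse bunch}, or briefly a \emph{bunch}, is a tuple $\B=(S,S^+,H,D)$, with
$S$ and $S^+$ as above, $H\subseteq S$ and $D\subseteq E$, such that:
\begin{enumerate}
\item[(B1)] $H$ is closed under products and inverses, $t\notin H$, and $su\in H$
whenever $s\in S$, $u\in E$ and $u>\rho(s)$;
\item[(B2)] if $\rho(s)\in D$ then $s\in H$ and $\lambda(s)\in D$;
\item[(B3)] for $u\in D$, the $o$-group $S_u$ has a greatest element $d_u$ below its
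unit, and $d_uv=v$ for all $v>u$ in $E$.
\end{enumerate}
\end{definition}

Note that $E\setminus\{t\}\subseteq H$, that $\rho(s),\lambda(s)\ne t$ for $s\in H$,
and that $\rho(s)\in D$ iff $\lambda(s)\in D$.

\begin{definition}\label{constr}
The structure $\X(\B)$ has universe
$\{(s,1):s\in H\}\cup\{(s,0):\rho(s)\notin D\}$ and unit $(t,0)$. Its product is
\[
(s,\varepsilon)(r,\delta)=(sr,\eta),\qquad
\eta=\begin{cases}
\varepsilon&\text{if }\rho(s)>\lambda(r),\\
\min(\varepsilon,\delta)&\text{if }\rho(s)=\lambda(r),\\
\delta&\text{if }\rho(s)<\lambda(r),
\end{cases}
\]
and its complement is
\[
(s,1)'=\begin{cases}(s^{-1},0)&\text{if }\rho(s)\notin D,\\
(d_{\rho(s)}s^{-1},1)&\text{if }\rho(s)\in D,\end{cases}
\qquad
(s,0)'=\begin{cases}(s^{-1},1)&\text{if }s\in H,\\
(s^{-1},0)&\text{if }s\notin H.\end{cases}
\]
Call $(s,\varepsilon)$ \emph{strictly positive} if $s\in S^+\setminus E$, or if $s\in E$
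and $\varepsilon=1$. Put $x>y$ iff $xy'$ is strictly positive.
\end{definition}

The universe is closed under these operations by (B1) and (B2). For instance, if
$\rho(s)<\lambda(r)$ then $\rho(sr)=\rho(r)$, and $r\in H$ implies
$sr=(s\lambda(r))r\in H$. That $\X(\B)$ is an odd chain will follow from its embedding
in a completed group. Here are two illustrative examples.

\begin{example}
Let $E=\{t,u\}$ and $S=S_t\cup S_u$, where $S_t$ is the lexicographic product
$\mathbb Z\times\mathbb R$, and multiplication by $u$ is the first projection. Let
$S^+$ be the union of the two positive cones. The choices $S_u=H=\mathbb Z$,
$D=\{u\}$ and $S_u=\mathbb R$, $H=\mathbb Z$, $D=\emptyset$ give the two chains of
\cite[Section 3]{J1}.
\end{example}

\begin{example}\label{bic}
Let $S=\{a^ia^{-j}:i,j\ge0\}$ be the bicyclic monoid, with $a^{-1}a=t$. Put
$S^+=\{a^ia^{-j}:i\ge j\}$, $H=\{a^ia^{-j}:i,j\ge1\}$ and $D=\emptyset$. This is a
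bunch. The element $x=(a,0)$ of $\X(\B)$ has a left inverse $x'$, but
$xx'=(aa^{-1},0)$ is not the unit. All the groups $S_u$ are trivial here, so they
do not determine the chain.
\end{example}

\section{Collapsing pairs of extremals -- the bunch of an odd chain}

\emph{Sketch of the proof of the main theorem.} In this section every odd chain is
shown to be of the form $\X(\B)$. In Sections~\ref{secgerms} and~\ref{secG} we build
an $o$-group $G$ from a countable bunch. In Section~\ref{seccuts} each $s\in S$ is
approximated by a decreasing sequence of cosets of convex subgroups of $G$, and these
cosets determine an embedding of $\X(\B)$ in $G^\#$. Proposition~\ref{compl} then
removes countability.

\medskip
Fix an odd chain $\X$. Put $D=\{u\in E:u'u'\ne u'\}$ and
\[
x_-=xx'x=x\rho(x)'=\lambda(x)'x,\qquad x^*=(x_-)'.
\]
Then $x_-\le x$. After the top-extremals of \cite{J1}, call $x$ a \emph{top} if
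$x_-<x$. For $u\in E$ we have $u_-=u'$, so $u$ is a top iff $u\ne t$.

\begin{lemma}\label{tops}
Let $u=\rho(x)$ and $v=\lambda(x)$.
\begin{enumerate}
\item $\rho(x_-)=\lambda(x^*)=u$ and $\lambda(x_-)=\rho(x^*)=v$.
\item If $x$ is a top, then $u,v\ne t$, $x^*x=u$, $xx^*=v$, $x^*$ is a top, and
$x'=u'x^*=(x^*)_-$.
\item If one of $u,v$ is in $D$, then both are, and $x$ is a top. Otherwise $x_-$ is
not a top.
\item If $\rho(x)<\lambda(y)$, then $xy$ is a top iff $y$ is, and symmetrically. If
$\rho(x)=\lambda(y)$, then $xy$ is a top iff both $x$ and $y$ are.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) follows from Lemma~\ref{local}(1),(4).

(2) Clearly $u,v\ne t$. Since $x>x_-$ we have $x^*x>t$, so $x^*x\ge u$ by
Lemma~\ref{local}(2). Since $x^*xu'=(x_-)'x_-\le t$, also $x^*x\le u$. By symmetry
$xx^*=v$. Then $x(x^*)_-=xx^*v'=v'\ne xx^*$, so $x^*$ is a top. Finally
$x'=x'v=x'xx^*=u'x^*$.

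(3) Let $u\in D$. Then $z=(u'u')'>u$, so $xz>x$. If $x_-=x$, then $xz=xu'u'z\le x$,
which is impossible. So $x$ is a top, and by symmetry the same holds if $v\in D$. If
$u\notin D$, then $(x_-)_-=xu'u'=x_-$, so $x_-$ is not a top. Since $\lambda(x_-)=v$,
it follows that $v\notin D$. The converse is symmetric.

(4) Let $\rho(x)\le\lambda(y)$. By Lemma~\ref{local}(4), $(xy)_-=xy_-$. So $xy$ is not
a top unless $y$ is. Put $z=x'$ if $\rho(x)<\lambda(y)$, and $z=x^*$ if
$\rho(x)=\lambda(y)$ and $x$ is a top. In both cases $zx\lambda(y)=\lambda(y)$, so
$zxy=y$ and $zxy_-=y_-$. Hence $xy$ is a top if $y$ is. These statements and their
mirror images give the claim.
\end{proof}

Let $x^\flat=x$ if $\rho(x)\in D$, and $x^\flat=x_-$ otherwise. Then
$x^{\flat\flat}=x^\flat$. Write $x\approx y$ if $x^\flat=y^\flat$, and let $\bar x$ be
the class of $x$. Both $\rho$ and $\lambda$ are constant on classes, so we may
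identify $u\in E$ with $\bar u$. Put
\[
S=X/{\approx},\qquad S^+=\{\bar x:x\ge t\},\qquad H=\{\bar x:x\text{ is a top}\}.
\]
Let $\varepsilon(x)=1$ if $x$ is a top, and $\varepsilon(x)=0$ otherwise.

\begin{proposition}\label{decomp}
The relation $\approx$ is a monoid congruence, $\B_\X=(S,S^+,H,D)$ is a bunch, and
$x\mapsto(\bar x,\varepsilon(x))$ is an isomorphism from $\X$ onto $\X(\B_\X)$.
\end{proposition}
\begin{proof}
\emph{The congruence.} By symmetry it suffices to show $x^\flat y\approx xy$ when
$\rho(x)\notin D$. If $\rho(x)<\lambda(y)$, then $x^\flat y=x\rho(x)'\lambda(y)y=xy$
by Lemma~\ref{local}(3). Otherwise $\lambda(xy)=\lambda(x)\notin D$, and
$x^\flat y=\lambda(x)'xy=(xy)^\flat$.

\emph{The classes.} If $\rho(x)\in D$, then $\bar x$ consists of a single top.
Otherwise $\bar x$ contains exactly one non-top, namely $x^\flat$. It contains at most
one top: if $x\approx y$ are tops, then $x^*=y^*$, so $x=yy^*x=yx^*x=y$. The class of
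$u\in E$ is $\{u\}$ if $u\in D$, and $\{u,u'\}$ otherwise.

\emph{The inverse monoid.} We have $x^*x\approx\rho(x)$ and $xx^*\approx\lambda(x)$.
For tops this is Lemma~\ref{tops}(2), and for non-tops it follows from $x^*=x'$ and
$\rho(x),\lambda(x)\notin D$. So $S$ is regular. If $\bar x$ is idempotent and, say,
$\rho(x)\le\lambda(x)$, then $x=\rho(x)x\approx x^*xx\approx x^*x\approx\rho(x)$. Thus
the idempotents of $S$ are the elements of $E$, and they commute. Hence $S$ is
inverse, $\bar x^{-1}=\overline{x^*}$, and the two meanings of $\rho,\lambda$ agree.

\emph{The cone.} $S^+$ is a submonoid containing $E$. If $x\le t$ then $x^*\ge t$, so
$\bar x^{-1}\in S^+$. If $x,y\ge t$ and $\bar y=\bar x^{-1}$, then
$\rho(x)\le x\le yx\approx\rho(x)$. As $\rho(x)$ is the greatest element of its class,
$x=\rho(x)$. For conjugation, let $x\ge t$, $v=\lambda(y)$ and $z=yxy^*$. Then $vz=z$
and $z\ge yy^*\ge v'$. By Lemma~\ref{local}(2), either $z>t$ or $z=yy^*\approx v$. In
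both cases $\bar z\in S^+$.

\emph{The bunch.} (B1) and (B2) follow from Lemma~\ref{tops}. For $u\in D$ put
$d_u=\overline{u'}$, an element of $S_u\setminus S^+$. If $\bar x\in S_u\setminus S^+$,
then $x\le u'$ by Lemma~\ref{local}(2), so $x^*u'\ge x^*x=u$ and
$\bar x^{-1}d_u\in S^+$. Together with Lemma~\ref{local}(3) this gives (B3).

\emph{The isomorphism.} The map is bijective by the description of the classes. It
preserves the unit, and it preserves products by Lemma~\ref{tops}(4). It preserves the
complement of a top by Lemma~\ref{tops}(2),(3). Let $x$ be a non-top. Then $x'=x^*$
lies in the class $\bar x^{-1}$. If $x'$ is a top, then $\bar x\in H$. Conversely, if
$\bar x\in H$, then $x=y_-$ for a top $y$, and $x'=y^*$ is a top. So ${}'$ is
preserved. Finally, $z>t$ iff $(\bar z,\varepsilon(z))$ is strictly positive. For
$\bar z\in E$ this follows from the description of the classes, and for
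$\bar z\notin E$ from the paragraph on the cone. Since $x>y$ iff $xy'>t$, the order is
preserved and reflected.
\end{proof}

\section{Germs -- the group of labels}\label{secgerms}

Until the end of Section~\ref{seccuts}, $\B=(S,S^+,H,D)$ is a countable bunch. Order
$\Omega=E\times\mathbb Q$ lexicographically. Let $Q$ be the chain of all nonempty
initial segments of $\Omega$, including $\Omega$ itself, and let $E(q)$ be the
projection of $q\in Q$ to $E$. For $u\in E$ and $n\in\N\cup\{\infty\}$, where
$\N=\{0,1,\dots\}$, put
\[
q_u=\{(v,\xi):v\le u\},\qquad
b(u,n)=\{(v,\xi):v<u,\text{ or }v=u\text{ and }\xi<-n\}.
\]
Thus for $u<v$,
\[
b(u,\infty)\subsetneq\dots\subsetneq b(u,1)\subsetneq b(u,0)\subsetneq q_u
\subseteq b(v,\infty).
\]

An element $s\in S$ acts on the points $(u,\xi)$ with $u\ge\rho(s)$ by
$(u,\xi)\mapsto(sus^{-1},\xi)$. If $\rho(s)\in E(q)$, let $sq$ be the initial segment
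generated by the image of $q$. We use the groupoid of germs $\GG$ of this action
(compare \cite{P}). Its objects are the elements of $Q$, and its arrows are the
symbols $[s,q]\colon q\to sq$ with $\rho(s)\in E(q)$, where
\[
[s,q]=[r,q]\iff su=ru\text{ for some }u\in E(q).
\]
Composition is $[s,rq][r,q]=[sr,q]$, and the identities are the arrows $[t,q]$. If
$E(q)$ has a greatest element $u$, then $[s,q]\mapsto su$ is a bijection from the arrows
with source $q$ onto $\{r:\rho(r)=u\}$. In particular the group $\GG_{q}$ of loops at
$q=q_u$ is identified with $S_u$.

\begin{lemma}\label{loops}
The loops $[s,q]$ with $s\in S^+$ form the positive cone of an $o$-group structure on
$\GG_q$. Conjugation by an arrow $q\to p$ is an order isomorphism $\GG_q\to\GG_p$.
\end{lemma}
\begin{proof}
Everything but antisymmetry is immediate from the cone axioms. Let
$[s,q]=[r,q]^{-1}$ be a loop with $s,r\in S^+$. Then $su=r^{-1}u$ for some
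$u\in E(q)$, and we may take $u\ge\rho(s)$. Both $su$ and its inverse $ur$ lie in
$S^+$, so $su$ is idempotent. Hence $su=\rho(su)=u$, and $[s,q]$ is an identity.
\end{proof}

Let $\Theta=(S\times\N)\cup(H\times\{\infty\})$. Let $\Lambda$ be the group generated by
the arrows of $\GG$ and the elements of $\Theta$, subject to the composition table of
$\GG$. It is the free product of the universal group of $\GG$ \cite{Hi} and the free
group on $\Theta$. Words over the arrows and $\Theta^{\pm1}$ admit three
\emph{reductions}:
\begin{enumerate}
\item[(R1)] replace two adjacent composable arrows by their composite;
\item[(R2)] delete an identity arrow;
\item[(R3)] delete $\theta\theta^{-1}$ or $\theta^{-1}\theta$, where $\theta\in\Theta$.
\end{enumerate}
These shorten words, and they are locally confluent by the groupoid laws. So all words
representing a given element of $\Lambda$ reduce to the same irreducible word. In
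particular no $\theta\in\Theta$ and no non-identity arrow equals $1$ in $\Lambda$.

\begin{lemma}\label{labels}
There are an $o$-group structure on $\Lambda$, an $o$-group $K$ and an isotone
homomorphism $\kappa\colon\Lambda\to K$ such that
\begin{enumerate}
\item $\kappa$ is an order embedding on every $\GG_q$;
\item for every $u\in D$, $\kappa[d_u,q_u]$ is the greatest element of $K$ below $1$.
\end{enumerate}
\end{lemma}
\begin{proof}
In each connected component $i$ of $\GG$ choose a base object, with loop group $A_i$,
and an arrow $\gamma_q$ from it to each object $q$ of the component, taking the identity
at the base. Every arrow $q\to p$ is uniquely $\gamma_p\alpha\gamma_q^{-1}$ with
$\alpha\in A_i$. So $\Lambda$ is the free product of the $A_i$ and the free group on
$\Theta$ and the non-identity $\gamma_q$.

Call a component \emph{discrete} if it contains some $q_u$ with $u\in D$. By (B2) all
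its objects are then of this form, so $A_i$ has a greatest element $d_i$ below $1$. This
element is fixed by inner automorphisms, and it generates a central convex subgroup
$Z_i$. For the other components let $Z_i=1$. Let $K$ be the quotient of the restricted
direct product $\bigoplus_iA_i$ obtained by identifying all the $d_i$ with one element
$d$. The subgroup $Z=\langle d\rangle$ is central and infinite cyclic (we put $Z=1$ if
$D$ is empty), and $K/Z=\bigoplus_iA_i/Z_i$. Order $K/Z$ lexicographically along any total
order of the components. Order $K$ by comparing first in $K/Z$ and then in $Z$, with
$d<1$. Each $A_i\to K$ is then an order embedding.

Let $\kappa$ extend these maps and send the free generators to $1$. Conjugating by
$\gamma_q$ and using Lemma~\ref{loops}, we obtain (1) and (2). By Vinogradov's theorem
\cite{V}, a free product of $o$-groups admits a total order invariant on both sides. Fix
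such an order on $\Lambda$. The required order compares first the images under $\kappa$,
and breaks ties by the fixed order.
\end{proof}

\section{Extending the partial maps -- the $o$-group $G$}\label{secG}

Let $W$ be the wreath product of $\Lambda$ by the automorphism group of the chain $Q$. An
element $g\in W$ consists of an automorphism $q\mapsto gq$ and a \emph{label}
$g[q]\in\Lambda$ for each $q\in Q$, and
\[
(gh)q=g(hq),\qquad (gh)[q]=g[hq]\,h[q].
\]

Let $\theta=(s,n)\in\Theta$. The segments $b(\rho(s),n)$ and $b(\lambda(s),n)$ are
nonempty, countable, dense and without endpoints. By Cantor's theorem there is an order
isomorphism from the first onto the second. Choose one, taking the identity if they
coincide. Together with the action of $s$ on the remaining points it gives an automorphism
of $\Omega$, hence of $Q$. Define $g_\theta=g_{s,n}\in W$ by this automorphism and the labels
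\begin{equation}\label{gen}
g_\theta[q]=\begin{cases}[s,q]&\text{if }q\supsetneq b(\rho(s),n),\\
\theta&\text{otherwise.}\end{cases}
\end{equation}
Then $g_\theta^{-1}[q]$ is $[s^{-1},q]$ if $q\supsetneq b(\lambda(s),n)$, and $\theta^{-1}$
otherwise. Let $G$ be the subgroup of $W$ generated by all the $g_\theta$. It is countable.

Say that a property of $p\in Q$ holds \emph{near} $q$ if there is $\omega\in q$ such that it
holds whenever $\omega\in p\subseteq q$. Such a property holds at $q$ itself, and the
conjunction of finitely many such properties again holds near $q$.

\begin{lemma}\label{lead}
Let $g\in G$.
\begin{enumerate}
\item If $g[q]=1$, then $gp=p$ and $g[p]=1$ for $p$ near $q$.
\item If $g\ne1$, there is a greatest $q\in Q$ with $g[q]\ne1$. Denoting it by $m(g)$, we
have $gq=q$ for all $q\supseteq m(g)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) A word $\sigma$ over $S\cup\Theta^{\pm1}$ is \emph{read from} $p\in Q$ as follows, from
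right to left. A letter $s$ moves the current segment $p_1$ to $sp_1$ and outputs $[s,p_1]$,
provided this germ is defined. A letter $\theta^{\pm1}$ moves $p_1$ to $g_\theta^{\pm1}p_1$ and
outputs $\theta^{\pm1}$. Say that $\sigma$ \emph{describes $g$ at $p$} if it can be read from
$p$, the reading ends at $gp$, and the output represents $g[p]$.

Each letter carries the segments near a given one to the segments near its image. The case of
\eqref{gen} that applies at a segment also applies near it, and likewise for $g_\theta^{-1}$.
Writing $g$ as a product of generators and their inverses, we therefore obtain one word
$\sigma$ that describes $g$ at all $p$ near $q$.

Every reduction of the output at $q$ can be carried out on $\sigma$, and the shorter word
still describes $g$ near $q$. For (R1), replace the two letters by their product in $S$. For
(R3), delete the two letters. For (R2), note that if $[s,q_1]$ is an identity, then $su=u$
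for some $u\in E(q_1)$, so $[s,p_1]$ is an identity for all $p_1$ near $q_1$, and the letter
$s$ can be deleted. If $g[q]=1$, the output reduces to the empty word. So the empty word
describes $g$ near $q$, as required.

(2) By (1), $g$ has a label different from $1$. Let $m$ be the union of all $q$ with
$g[q]\ne1$. If $g[m]=1$, take $\omega\in m$ as provided by (1). Some $q\subseteq m$ with
$g[q]\ne1$ contains $\omega$, a contradiction. So $g[m]\ne1$. By (1), $g$ fixes every
$q\supsetneq m$. It therefore permutes $\{q:q\subseteq m\}$ and fixes $m$.
\end{proof}

Put $m(1)=\emptyset$. For $g\ne1$ define $g>1$ iff $g[m(g)]>1$ in $\Lambda$.

\begin{proposition}\label{ogroup}
$G$ is an $o$-group. For every initial segment $p$ of $\Omega$, the set
$\{g:m(g)\subseteq p\}$ is a convex subgroup.
\end{proposition}
\begin{proof}
For $q\supseteq m(g)\cup m(h)$ we have $(gh)[q]=g[q]h[q]$ and $g^{-1}[q]=g[q]^{-1}$. So
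exactly one of $g,g^{-1}$ exceeds $1$ when $g\ne1$, and $g,h>1$ implies $gh>1$. For arbitrary
$h$ and $q\supseteq m(g)$,
\begin{equation}\label{conj}
(hgh^{-1})[hq]=h[q]\,g[q]\,h[q]^{-1}.
\end{equation}
Thus $m(hgh^{-1})=h\,m(g)$ for $g\neq1$, and conjugation preserves signs. Finally, $h>1$ and
$m(h)\supsetneq m(g)$ imply $h>g$, which gives convexity.
\end{proof}

\section{Cosets and cuts -- the embedding $\varphi$}\label{seccuts}

For $s\in S$ and $n\in\N\cup\{\infty\}$ let
\[
B(s,n)=\{g\in G: gq=sq\text{ and }g[q]=[s,q]\text{ for all }q\supsetneq b(\rho(s),n)\}.
\]
Then $B(s,\infty)=\bigcap_{n\in\N}B(s,n)$, and $g_{s,n}\in B(s,n)$ for $(s,n)\in\Theta$. For
$u\in E$, Lemma~\ref{lead} shows that $B(u,n)$ is the convex subgroup
$\{g:m(g)\subseteq b(u,n)\}$. In particular $B(t,\infty)=\{1\}$.

For $u\in E\setminus D$ let $C_u=B(u,\infty)$. For $u\in D$ let $C_u$ be the kernel of the
isotone homomorphism
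\[
\kappa_u\colon\{g:m(g)\subseteq q_u\}\to K,\qquad g\mapsto\kappa(g[q_u]).
\]
In both cases $C_u$ is a convex subgroup containing $B(u,\infty)$. For $s\in H$ put
$B(s)=B(s,\infty)C_{\rho(s)}$.

\begin{lemma}\label{cosets}
\begin{enumerate}
\item Let $(s,n),(r,n)\in\Theta$ and $\rho(s)=\lambda(r)$. Then
$B(s,n)^{-1}=B(s^{-1},n)$, and $gB(r,n)=B(sr,n)=B(s,n)h$ for all $g\in B(s,n)$ and
$h\in B(r,n)$. In particular $B(s,n)=gB(\rho(s),n)=B(\lambda(s),n)g$. The same statements hold
for $B(s)$ and $B(r)$ when $s,r\in H$.
\item For $u\in D$, the elements below $C_u$ form the set $\dn B(d_u)$.
\item $B(u,n+1)\subsetneq B(u,n)$ for $u\in E$, $n\in\N$, and $C_u\subsetneq C_v$ for $u<v$. If
$v>\rho(s)$, then $B(sv,\infty)$ contains every $B(s,n)$, and also $B(s)$ if $s\in H$.
\item If $s\in S^+\setminus E$, then every $B(s,n)$, and also $B(s)$ if $s\in H$, lies above $1$.
\item If $s\notin H\cup\{t\}$, then $B(s,\infty)=\emptyset$.
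\end{enumerate}
\end{lemma}
\begin{proof}
(1) The element $r$ maps the segments $q\supsetneq b(\rho(r),n)$ bijectively onto the segments
$q\supsetneq b(\lambda(r),n)$. This gives the formula for inverses and the inclusion
$B(s,n)B(r,n)\subseteq B(sr,n)$. Applying the inclusion also to $g^{-1}$ and $h^{-1}$ gives the
equalities. For $s\in H$ and $g\in B(s,\infty)$ we have $gC_{\rho(s)}g^{-1}=C_{\lambda(s)}$. If
$\rho(s)\notin D$ this has just been shown, and otherwise it follows from \eqref{conj} and
$gq_{\rho(s)}=q_{\lambda(s)}$. Thus $B(s)=gC_{\rho(s)}=C_{\lambda(s)}g$, and the last claim
follows.

(2) By (B3), $g=g_{d_u,\infty}$ has $m(g)\subseteq q_u$. By Lemma~\ref{labels}(2), $\kappa_u(g)$
is the greatest element of $K$ below $1$. As the domain of $\kappa_u$ is convex, $gC_u$ is the
greatest coset below $C_u$.

(3) By \eqref{gen}, $m(g_{u,n})=b(u,n)$, which proves the first claim. For $u<v$ we have
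$C_u\subseteq\{g:m(g)\subseteq q_u\}\subseteq B(v,\infty)\subseteq C_v$. The first inclusion is
strict, as witnessed by $g_{u,0}$ if $u\notin D$ and by $g_{d_u,\infty}$ if $u\in D$. Let
$v>\rho(s)$. For $q\supsetneq b(v,\infty)$ we have $[s,q]=[sv,q]$, so
$B(s,n)\subseteq B(sv,\infty)$. Since $C_{\rho(s)}\subseteq B(v,\infty)$, the claim for $B(s)$
follows too.

(4) The set $I=\{v\in E:sv\notin E\}$ is an initial segment of $E$ containing $u=\rho(s)$. Let
$m=I\times\mathbb Q\supseteq q_u$. Then $[s,m]$ is not an identity, while $[s,q]$ is an identity
for every $q\supsetneq m$. So each $g\in B(s,n)$ has $m(g)=m$. By Lemma~\ref{lead}(2), $[s,m]$ is
a loop, and by Lemmas~\ref{loops} and~\ref{labels}(1), $\kappa(g[m])>1$. Hence $g>1$ and
$g\notin C_u$. So the coset $gC_u$ also lies above $1$.

(5) Suppose $g\in B(s,\infty)$. Write $g$ as a product of elements $g_{r,k}^{\pm1}$, and choose
$n\in\N$ greater than every finite $k$ that occurs. The segments $b(v,n)$, $v\in E$, form a union
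of components of $\GG$. Call an arrow \emph{good} if its source is not one of these segments, or
if it is $[r,b(v,n)]$ with $rv\in H\cup\{t\}$. By (B1), composites of good arrows are good.

Every arrow that occurs as a label of one of the chosen factors is good. Indeed, let
$[r_1,b(v,n)]$ be a label of $g_{r,k}^{\pm1}$, where $r_1=r^{\pm1}$. Then
$b(v,n)\supsetneq b(\rho(r_1),k)$. So either $v>\rho(r_1)$, or $v=\rho(r_1)$ and $k>n$. In the
second case $k=\infty$ and $r_1\in H$. In both cases $r_1v\in H$.

Now let $q=b(\rho(s),n)$. The label $g[q]=[s,q]$ is represented by a word all of whose arrows are
good, and reductions preserve this property. The word reduces to the single letter $[s,q]$, unless
that arrow is an identity. Thus $[s,q]$ is good or $s\in E$. Either way $s\in H\cup\{t\}$.
\end{proof}

The convex subgroups $B(t,n)$, $n\in\N$, are nontrivial and have trivial intersection, so $G$ is
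dense. Define
\[
\varphi(s,1)=\dn B(s),\qquad
\varphi(s,0)=\{g\in G:g<B(s,n)\text{ for some }n\in\N\}.
\]
By Lemma~\ref{cosets}(1),(3), each $B(s,n)$ contains elements below $B(s,n+1)$. Hence
\begin{equation}\label{final}
\varphi(s,0)\cap B(s,n)\text{ is a nonempty final segment of }\varphi(s,0)\qquad(n\in\N).
\end{equation}
The cosets in the definition of $\varphi$ belong to nontrivial proper convex subgroups, so all
values of $\varphi$ are cuts.

\begin{proposition}\label{embed}
$\varphi$ is an isomorphism from $\X(\B)$ onto a subalgebra of $G^\#$. In particular $\X(\B)$ is
an odd chain.
\end{proposition}
\begin{proof}
Let $x=(s,\varepsilon)$, $y=(r,\delta)$, $u=\rho(s)$ and $v=\lambda(r)$. Since $B(t,\infty)=\{1\}$,
the unit is preserved.

\emph{Products.} Suppose first that $u<v$, or that $u=v$ and $\varepsilon=1$. Then
$xy=(sr,\delta)$. Put $B=B(sv,\infty)$ in the first case and $B=B(s)$ in the second. By
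\eqref{final} and Lemma~\ref{cosets}(3), $\varphi(x)\cap B$ is cofinal in $\varphi(x)$. Let
$g\in B$. If $\delta=1$, then $gB(r)=B(sr)$. If $\delta=0$, then $v\notin D$, so
$g\in B(sv,\infty)$ in both cases, and $gB(r,n)=B(sr,n)$ for all $n\in\N$. Thus
$g\varphi(y)=\varphi(xy)$ for every $g\in B$, and cofinality gives
$\varphi(x)\varphi(y)=\varphi(xy)$. The cases $u>v$, and $u=v$ with $\delta=1$, are symmetric; the
mirror image of Lemma~\ref{cosets}(3) is obtained by taking inverses.

There remains the case $u=v$, $\varepsilon=\delta=0$. If $g\in\varphi(x)$ and $h\in\varphi(y)$,
then $g<B(s,n)$ and $h<B(r,n)$ for some $n$, so $gh<B(sr,n)$. Conversely, let $k<B(sr,n)$. By
\eqref{final} choose $g\in\varphi(x)\cap B(s,n)$ and $h\in\varphi(y)\cap B(r,n)$. Then
$gh\in B(sr,n)$, so $k<gh$ and $k\in\varphi(x)\varphi(y)$.

\emph{Complements.} For $s\in H$ we have $\varphi(s,1)'=\{g:g<B(s^{-1})\}$. If $u\notin D$, then
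$B(s^{-1})$ is the intersection of the decreasing convex sets $B(s^{-1},n)$, so this cut is
$\varphi(s^{-1},0)$. If $u\in D$, write $B(s^{-1})=C_uh$. By Lemma~\ref{cosets}(1),(2) the cut is
$\dn B(d_u)h=\varphi(d_us^{-1},1)$. The case $x=(s,0)$ with $s\in H$ now follows, since
$x=(s^{-1},1)'$ and ${}'$ is an involution of $G^\#$. The case $x=(t,0)$ is clear. If
$s\notin H\cup\{t\}$, then by Lemma~\ref{cosets}(5) every element of $G$ lies below or above some
$B(s,n)$. Hence $(G\setminus\varphi(s,0))^{-1}=\varphi(s^{-1},0)$.

\emph{Order.} We claim that $1\in\varphi(x)$ iff $x$ is strictly positive. For $s\notin E$ apply
Lemma~\ref{cosets}(4) to $s$ or to $s^{-1}$. For $s\in E$ all the cosets involved contain $1$, so
$1\in\varphi(x)$ iff $\varepsilon=1$. Consequently $x>y$ iff $1\in\varphi(x)\varphi(y)'$, that is,
iff $\varphi(x)\supsetneq\varphi(y)$.

\emph{Injectivity.} By Definition~\ref{constr},
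\begin{equation}\label{xx}
x'x=(u,0)\ \text{ if }u\notin D,\qquad x'x=(d_u,1)\ \text{ if }u\in D.
\end{equation}
In both cases $\varphi(x'x)=\{g:g<C_u\}$. Suppose $\varphi(x)=\varphi(y)$. Then $\rho(r)=u$ by
Lemma~\ref{cosets}(3). If $u\notin D$, both $B(s,0)$ and $B(r,0)$ contain a nonempty final segment
of this cut, so we can choose $g=h$ in their intersection. If $u\in D$, then $B(s)=B(r)$, and we
take $g=g_{s,\infty}$ and $h=g_{r,\infty}$, so that $h^{-1}g\in C_u$. In both cases $h^{-1}g$ fixes
$q_u$, and its label there is in the kernel of $\kappa$. This label is the loop
$[r,q_u]^{-1}[s,q_u]$, so $s=r$ by Lemma~\ref{labels}(1). Finally $\varepsilon=\delta$, because
$\varphi(s,1)$ contains $B(s,\infty)$ and $\varphi(s,0)$ is disjoint from it.
\end{proof}

\begin{lemma}\label{abelian}
If $S$ is commutative, Proposition~\ref{embed} holds with an abelian $G$.
\end{lemma}
\begin{proof}
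Now $\rho=\lambda$, and $sus^{-1}=u$ for $u\ge\rho(s)$. So all arrows are loops, and every
$g_\theta$ acts trivially on $Q$. Replace $\Lambda$ by its abelianization, the direct sum of the
groups $\GG_q$ and the free abelian group on $\Theta$. This group is orderable and $\kappa$ factors
through it, so Lemma~\ref{labels} holds for it. Reductions were used only in Lemmas~\ref{lead}(1)
and~\ref{cosets}(5). There we now also allow the letters of a word to be permuted, which is harmless
because no letter moves a segment. An output representing $1$, or a single non-identity arrow, again
reduces to the empty word, or to that arrow. All proofs thus remain valid, and $G\le\Lambda^Q$ is
abelian.
\end{proof}

\section{Group representation}

\begin{theorem}\label{main}
For a structure $\X=(X,\le,\cdot,{}',t)$ the following are equivalent.
\begin{enumerate}
\item $\X$ is an odd cyclic involutive residuated chain.
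\item $\X\cong\X(\B)$ for an inverse bunch $\B$.
\item $\X$ embeds in the Dedekind completion $G^\#$ of a dense $o$-group $G$.
\end{enumerate}
The bunch in (2) is unique up to isomorphism. The group in (3) can be chosen countable if $\X$ is
countable, and abelian if $\X$ is commutative.
\end{theorem}
\begin{proof}
(1)$\Rightarrow$(2) is Proposition~\ref{decomp}, and (3)$\Rightarrow$(1) is
Proposition~\ref{compl}(1).

(2)$\Rightarrow$(1). Every finite subset of $S$ lies in a countable inverse submonoid $S_0$ that
contains $d_u$ for all $u\in D\cap S_0$. Restricting $S^+$, $H$ and $D$ to $S_0$ gives a countable
bunch $\B_0$, and $\X(\B_0)$ is a substructure of $\X(\B)$. It is an odd chain by
Proposition~\ref{embed}. The axioms of odd chains are universal, so they hold in $\X(\B)$.

(1)$\Rightarrow$(3). For countable $\X$ combine Propositions~\ref{decomp} and~\ref{embed}, and use
Lemma~\ref{abelian} in the commutative case. The general case follows by Proposition~\ref{compl}(3).

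For uniqueness let $x=(s,\varepsilon)$ in $\X(\B)$ and $u=\rho(s)$. By \eqref{xx}, $\rho(x)'=x'x$ is
idempotent iff $u\notin D$. Also $x_-=(s,0)$ if $u\notin D$, and $x_-=(sd_u,1)$ if $u\in D$. So $x$
is a top iff $\varepsilon=1$, and $\approx$ is the kernel of the first projection. This projection
maps $\{x:x\ge(t,0)\}$ onto $S^+$. It therefore induces an isomorphism $\B_{\X(\B)}\cong\B$.
\end{proof}

\begin{remark}
If $S$ is commutative, it is the union of the abelian $o$-groups $S_u$, linked by the maps
$s\mapsto sv$. The equivalence of (1) and (2) then becomes the odd case of the representation in
\cite{J2}. If moreover $E$ is finite, the chains $\X(\B)$ are those described by
\cite[Theorem 11.1]{J1}. Example~\ref{bic} is beyond both results. Cyclicity is necessary for (3),
since it holds in every $G^\#$; we make no claim about non-cyclic chains.
\end{remark}

\begin{remark}
For countable $G$ the chain $G^\#$ is order-isomorphic to $\mathbb R$. So the theorem contains the
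densification of countable odd chains, due to Jenei \cite{J3} in the commutative case and to Wang
\cite{W} in general. It adds that the dense extension can be chosen so that its invertible elements
are dense.
\end{remark}

\begin{corollary}
The even chains are, up to isomorphism, the subalgebras of the algebras $\{A\in G^\#:CAC=A\}$ with
unit $\dn C$, where $C$ is a nontrivial proper convex subgroup of a dense $o$-group $G$.
\end{corollary}
\begin{proof}
Given an even chain, adjoin a new unit $t_0=t_0'$ between $f$ and $t$. Then \eqref{dual} holds with
$t_0$ in place of $f$, so the result is an odd chain, and it embeds in some $G^\#$. By
Proposition~\ref{compl}(2) the old unit goes to some $\dn C$, and each old element $x=txt$ goes to a
cut $A=CAC$.

Conversely, let $u=\dn C$. The cuts $A$ with $CAC=A$ are those with $\lambda(A),\rho(A)\ge u$. They
are closed under products and ${}'$. By Lemma~\ref{local}(2) each is $\ge u$ or $\le u'$. Hence they
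satisfy \eqref{dual} with $f=u'$, and $u$ covers $u'$ among them.
\end{proof}

\begin{corollary}
An equation in the operations $\wedge,\vee,\cdot,t$ holds in all odd chains iff it holds in all
$o$-groups.
\end{corollary}
\begin{proof}
Every $o$-group is an odd chain. Conversely, terms in these operations are isotone, so induction on a
term $p$ gives
\[
p(A_1,\dots,A_k)=\{h:h<p(g_1,\dots,g_k)\text{ for some }g_i\in A_i\}
\]
in $G^\#$. Thus such equations pass from $G$ to $G^\#$, and Theorem~\ref{main} applies.
\end{proof}

Some equations of this kind hold in all $o$-groups but fail in a totally ordered monoid \cite{CGMS}.
Such a monoid therefore embeds in no odd chain.

We close with the Hahn-type theorem, now with no bound on the number of idempotents. For a chain
$\Gamma$ let $\mathbb R((\Gamma))$ be the lexicographically ordered group of real functions on $\Gamma$
with well-ordered support. We use Hahn's theorem in the following form \cite{Hahn,Fu}. Let $\Gamma$ be
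the chain of archimedean classes of the non-identity elements of an abelian $o$-group, with the classes
of larger elements first. Then the group has an order embedding $a\mapsto\hat a$ in
$\mathbb R((\Gamma))$ such that the support of $\hat a$ begins at the class of $a$.

\begin{corollary}
Let $\X$ be an odd involutive FL$_e$-chain with bunch $(S,S^+,H,D)$. There are a chain $\Gamma$, initial
segments $\Gamma_u$ $(u\in E)$ strictly decreasing in $u$, and an injective assignment
$s\mapsto h_s\in\mathbb R((\Gamma_{\rho(s)}))$ such that $h_{sr}=h_s+h_r$ on the common domain of $h_s$
and $h_r$, and $s\in S^+$ iff $h_s\ge0$. Thus $x\mapsto(h_{\bar x},\varepsilon(x))$ represents $\X$ by
real-valued functions carrying one extra bit, with the operations of Definition~\ref{constr}.
\end{corollary}
\begin{proof}
Adjoin a new unit $t_0$ to $S$. Then $(S\cup\{t_0\},S^+\cup\{t_0\},S,\emptyset)$ is a commutative bunch,
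and its chain embeds in $G^\#$ for an abelian $G$. Let $\psi(s)$ be the image of $(s,1)$ for $s\in S$.
The map $\psi$ is injective and multiplicative, and $1\in\psi(s)$ iff $s\in S^+$. By
Proposition~\ref{compl}(2), $\psi(u)=\dn N_u$ for convex subgroups $N_u$ strictly increasing in $u\in E$.

Let $u=\rho(s)$. Since $1\in\psi(s)\psi(s^{-1})$, there is $a_s\in\psi(s)$ with
$a_s^{-1}\in\psi(s^{-1})$. Then $a_s\psi(u)\subseteq\psi(s)$ and $a_s^{-1}\psi(s)\subseteq\psi(u)$, so
$\psi(s)=\dn a_sN_u$. Apply Hahn's theorem to $G$, and let $\Gamma_u$ be the set of classes of the elements
outside $N_u$. The map $a\mapsto\hat a|_{\Gamma_u}$ is an isotone homomorphism with kernel $N_u$. Hence the
functions $h_s=\hat a_s|_{\Gamma_{\rho(s)}}$ have the stated properties.
\end{proof}

\end{document}
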